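# Short proofs of Hahn's theorems on Gyoja's W-graph algebra, and the decomposition conjecture in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn gave a presentation of Gyoja's $W$-graph algebra and proved his decomposition conjecture in types $I_2(m)$, $B_3$ and $A_1$–$A_4$ by separate computations. We give short proofs of both results. The main observation is that the transversal edges of the algebra are constant terms of elements of the Hecke algebra. A rank count then produces all the required idempotents at once. The same argument proves the conjecture for every symmetric group.

## 1. Introduction

### Definitions

Let $(W,S)$ be a finite Coxeter system, let $m_{st}$ be the order of $st$, and put $z=v+v^{-1}$. The Hecke algebra $H$ is generated by elements $T_s$, subject to $T_s^2=1+(v-v^{-1})T_s$ and the braid relations. It is free of rank $|W|$ over $\mathbb Z[v^{\pm1}]$.

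Let $\Xi$ be the ring generated by commuting idempotents $e_s$ and elements $x_s$ ($s\in S$), subject to $e_sx_s=x_s$ and $x_se_s=0$. Then $x_s^2=0$, and the elements
$$\iota(T_s)=v-ze_s+x_s\in\Xi[v^{\pm1}]\tag{1}$$
satisfy the quadratic relation. Gyoja's algebra $\Omega$ [6] is the quotient of $\Xi$ obtained by imposing the braid relations on these elements, coefficient by coefficient. Thus $\iota$ defines a homomorphism $H\to\Omega[v^{\pm1}]$.

For $I,J\subseteq S$ put
$$E_I=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s),\qquad X^s_{IJ}=E_Ix_sE_J .$$
These elements generate $\Omega$. The $E_I$ are orthogonal idempotents with sum $1$, and $X^s_{IJ}=0$ unless $s\in I\setminus J$. We call $X^s_{IJ}$ an *inclusion edge* if $I\supsetneq J$, and a *transversal edge* if $I$ and $J$ are incomparable.

Let $k$ be a nonzero commutative ring and $k\Omega=k\otimes\Omega$. Following [8], let $\Psi\subseteq k\Omega$ be the subalgebra generated by the $E_I$ and the transversal edges. A *$W$-graph* is a $k\Omega$-module $U$ with a finite $k$-basis of *vertices*, each lying in some $E_IU$. The set $I$ is the *label* of the vertex. By (1), $U[v^{\pm1}]$ is then an $H$-module, and this is the usual notion of a $W$-graph.

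### The theorems

Define polynomials by $\tau_{-1}=0$, $\tau_0=1$ and $\tau_{r+1}=T\tau_r-\tau_{r-1}$. The polynomial $\tau_r$ is monic of degree $r$, and $\tau_r(-T)=(-1)^r\tau_r(T)$. Put $P^r_{IJ}(s,t)=E_I\,x_sx_tx_s\cdots E_J$, with $r$ alternating factors $x_s,x_t$.

**Theorem 1** (Hahn [7, Theorem 13]). *The kernel of $\Xi\to\Omega$ is generated by the following elements, where $s\ne t$, $m=m_{st}$ and $\tau_{m-1}=\sum_r a_rT^r$.*

- *$(\alpha)$ $\sum_r a_rP^r_{IJ}(s,t)$, where $I\cap\{s,t\}=\{s\}$, and $J\cap\{s,t\}$ is $\{s\}$ for odd $m$ and $\{t\}$ for even $m$.*
- *$(\beta)$ $P^r_{IJ}(s,t)-P^r_{IJ}(t,s)$, where $s,t\in I\setminus J$ and $1\le r\le m$.*

**Theorem 2.** *Assume one of the following:*

- *$W$ has type $A_n$ or $A_1\times\dots\times A_1$, and $k$ is arbitrary;*
- *$W$ has type $B_3$, and $2\in k^\times$;*
- *$W$ has type $I_2(m)$ with $m\ge3$, and $\mathbb Z[2\cos\frac{2\pi}m,\frac1m]\subseteq k\subseteq\mathbb C$.*

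*Then there are elements $F^\lambda\in\Psi$, for $\lambda\in\operatorname{Irr}(W)$, and an order $\preceq$ on $\operatorname{Irr}(W)$ such that:*

- *(Z1) the $F^\lambda$ are orthogonal idempotents with sum $1$;*
- *(Z2) each $F^\lambda$ commutes with each $E_I$;*
- *(Z3) $F^\lambda k\Omega F^\mu\ne0$ implies $\lambda\preceq\mu$;*
- *(Z4) $F^\lambda k\Omega F^\lambda=\Psi F^\lambda\cong k^{d_\lambda\times d_\lambda}$, where $d_\lambda$ is the degree of $\lambda$.*

### Previous work

Hahn's *decomposition conjecture* asserts (Z1)–(Z3), together with a surjection $k^{d_\lambda\times d_\lambda}\to F^\lambda k\Omega F^\lambda$, for every $W$ and every "good" ring $k\subseteq\mathbb C$. Good rings satisfy the hypotheses on $k$ above.

Hahn [7, §5; 9] proved the conjecture for $A_1\times\dots\times A_1$, $I_2(m)$, $B_3$ and $A_1$–$A_4$. For each group he writes down the idempotents and then computes with $(\alpha)$ and $(\beta)$. In [8] he states the stronger form involving $\Psi$ and shows that it passes to direct products. He records general type $A$ there as unproved. I know of no other proof of these results.

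For *admissible* $W$-graphs, whose weights are nonnegative integers satisfying further conditions, the relations are due to Stembridge [12]. Chmutov [4] and Nguyen [11] determined the admissible molecules and cells of type $A$. Chen [3] gives a different system of equations for $W$-graphs at a generic parameter.

### What is new

The proof of Theorem 2 is new in method. One criterion (§3) replaces all the computations in $\Omega$, and no idempotent is ever written down. Its hypotheses concern only the familiar irreducible $W$-graphs. The case $A_n$ with $n\ge5$ appears to be a new result.

The proof of Theorem 1 starts from Stembridge's Chebyshev identity and a triangular decomposition, as Hahn's does. It avoids his computation of the full block matrix of the braid commutator and his expansion into paths.

No result of [7, 8, 9] is used. In type $A$ we take the irreducible $W$-graphs from the classical description of Kazhdan–Lusztig cells, stated in §4.4. Two devices are borrowed. Passing to leading terms in $v$ underlies Lusztig's asymptotic ring and Geck's leading matrix coefficients (see [5], and [9] for their relation to $\Omega$). Combining bar invariance with a degree bound goes back to Kazhdan and Lusztig [10].

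## 2. Proof of Theorem 1

Fix $s\ne t$, and write $m=m_{st}$ and $\tau=\tau_{m-1}$. Put
$$p=(1-e_s)(1-e_t),\quad q=e_se_t,\quad g=e_s-e_t,\quad M=g^2,\quad y=x_s+x_t,\quad y'=x_s-x_t .$$
Then $p,M,q$ are orthogonal idempotents with sum $1$, and $py=py'=yq=y'q=0$. Define
$$\alpha=M\tau(y)M,\qquad \beta_j=q\,y'y^{j-1}p .$$

For $r\ge1$, $y^r$ is the sum of the two alternating words of length $r$, and $y'y^{r-1}$ is their difference. So the nonzero components $E_I\beta_jE_J$, for $j\le m$, are the elements $(\beta)$.

Next, $E_I\alpha E_J=0$ unless $I$ and $J$ each contain exactly one of $s,t$. If they do, and say $s\in I$, then $E_Ix_t=0$ gives $E_I\alpha E_J=\sum_r a_rP^r_{IJ}(s,t)$. Only $r\equiv m-1\pmod 2$ occurs. Hence this sum vanishes if $m$ is odd and $t\in J$, or if $m$ is even and $s\in J$. The remaining components are the elements $(\alpha)$.

Work in any quotient ring of $\Xi$, and write $T_s$ for $\iota(T_s)$. Let $\Delta_r=T_sT_t\cdots-T_tT_s\cdots$, with $r$ factors in each product. It suffices to prove
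$$\Delta_m=0\iff \alpha=\beta_1=\dots=\beta_m=0.\tag{2}$$

Put
$$Y=T_s+T_t-v+v^{-1}=y+z(p-q),\qquad D=T_s-T_t=y'-zg .$$
The quadratic relations give $\Delta_rY=\Delta_{r+1}+\Delta_{r-1}$ for $r\ge1$, and $YD=-DY$. Since $\Delta_0=0$ and $\Delta_1=D$, we get
$$\Delta_m=D\tau(Y)=\pm\tau(Y)D .$$

With respect to $1=p+M+q$, both $Y$ and $y$ are lower triangular with middle entry $MyM$. Hence $M\tau(Y)M=\alpha$. As $pD=Dq=0$, it follows that
$$p\Delta_m=\Delta_mq=0,\qquad \Delta_mM=D\alpha,\qquad M\Delta_m=\pm\alpha D .$$
The coefficient of $v$ in $D\alpha$ is $-g\alpha$, and $g^2\alpha=\alpha$. So $\Delta_m=0$ if and only if $\alpha=0$ and $q\Delta_mp=0$.

Finally, $qD=qy'$, $\;qy'y^rY=qy'y^{r+1}+z\beta_{r+1}$, and $\beta_jY=z\beta_j$. Applying these rules repeatedly gives $qDY^rp=\sum_{j=1}^{r+1}z^{r+1-j}\beta_j$. Therefore
$$q\Delta_mp=\sum_{j=1}^m f_j(z)\beta_j,\qquad f_j\in\mathbb Z[z]\text{ monic of degree }m-j .$$
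If $\beta_j$ is the first nonzero element among $\beta_1,\dots,\beta_m$, it is the coefficient of $v^{m-j}$ in this sum. So the sum vanishes exactly when all the $\beta_j$ do. This proves (2). ∎

## 3. A criterion for the decomposition conjecture

From now on $\Omega$ and $H$ have coefficients in $k$ and $k[v^{\pm1}]$ respectively. This section does not use Theorem 1.

**Proposition 3.** *Let $U_1,\dots,U_N$ be $W$-graphs of ranks $d_i$, with $\sum d_i^2=|W|$. Let $\rho:\Omega\to A=\prod_i\operatorname{End}_k(U_i)$ be the action. Assume*

- *(A) $\rho(\Psi)=A$.*

*Assume also that each $i$ satisfies one of the following:*

- *(B1) no label of $U_i$ is properly contained in a label of $U_i,\dots,U_N$;*
- *(B2) $U_i$ has a vertex $b$ that generates the $H$-module $U_i[v^{\pm1}]$, and whose label is contained in the label of no other vertex of $U_i,\dots,U_N$.*

*Then $\rho$ restricts to an isomorphism $\Psi\cong A$. The elements $F_i\in\Psi$ corresponding to the identities of the factors satisfy*
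$$F_i\Omega F_i=\Psi F_i,\qquad F_j\Omega F_i=0\quad(j>i).\tag{3}$$

The $F_i$ are central in $\Psi$, which contains the $E_I$. So they satisfy (Z1)–(Z4) for the order of the list.

**Proof.** Put $\widehat H=k((v))\otimes_{k[v^{\pm1}]}H$ and extend $\iota$ to a map $\widehat H\to\Omega((v))$. Let $\mathcal O=\iota^{-1}(\Omega[[v]])$. For $h\in\mathcal O$, let $h_0\in\Omega$ be the constant term of $\iota(h)$. The map $h\mapsto h_0$ is an algebra homomorphism. Call its image $L$.

**Step 1: $\Psi\subseteq L$.** By (1),
$$\iota(-vT_s)=e_s-vx_s-v^2(1-e_s).$$
So $L$ contains every $e_s$, and hence every $E_I$. Since $e_s$ and $e_t$ commute, $-v[T_s,T_t]$ also lies in $\mathcal O$, with constant term
$$\xi=[e_s,x_t]+[x_s,e_t].$$
If $s\in I\setminus J$ and $t\in J\setminus I$, then $E_Ie_t=E_Ix_t=0$, so $E_I\xi E_J=X^s_{IJ}$. Thus $L$ contains every transversal edge.

**Step 2: $L=\Psi\cong A$.** By (A) and Step 1, there are elements of $\mathcal O$ whose constant terms map to a $k$-basis of $A$. Their images under $\rho\iota$ form a $k[[v]]$-basis of $A[[v]]$. So $\rho\iota(\mathcal O)=A[[v]]$, and $\rho\iota:\widehat H\to A((v))$ is onto. Both sides are free of rank $|W|$ over the commutative ring $k((v))$, so this map is bijective:
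$$\widehat H\cong A((v)),\qquad \mathcal O\cong A[[v]].\tag{4}$$
If $\rho(h_0)=0$, then $h\in v\mathcal O$ by (4), so $h_0=0$. Thus $\rho$ is injective on $L$. Together with (A), this gives $L=\Psi\cong A$.

**Step 3: if $V$ is an $\Omega$-module killed by $F_1,\dots,F_{i-1}$, then every $\Psi$-linear map $\psi:U_i\to V$ is $\Omega$-linear.** By Step 2,
$$\text{an element of }\Psi\text{ that kills }U_i,\dots,U_N\text{ also kills }V.\tag{5}$$

Suppose (B1) holds. If $J$ is a label of $U_i$ and $I\supsetneq J$, then $E_I$ kills $U_i,\dots,U_N$, and hence $V$. So every inclusion edge kills both $U_i$ and $\psi(U_i)$. Since $\Psi$ and the inclusion edges generate $\Omega$, the claim follows.

Suppose (B2) holds. Let $J$ be the label of $b$, and put $c=\psi(b)\in E_JV$. We construct a Hecke module map with $b\mapsto c$ and show that it does not depend on $v$.

The element $\pi=\prod_{s\in J}(-vT_s)\in\mathcal O$, with the factors in any order, fixes $b$ and $c$. Its constant term is $\prod_{s\in J}e_s$. Let $\varepsilon\in\mathcal O$ correspond under (4) to the diagonal matrix unit at $b$. Then $\pi\varepsilon=\varepsilon$, so $c'=c-\varepsilon c\in V[[v]]$ satisfies
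$$c'=(\pi-\varepsilon)c'.$$
By the label condition in (B2), $\pi_0-\varepsilon_0$ kills $U_i,\dots,U_N$. By (5) it kills $V$. So $\pi-\varepsilon$ maps $v^rV[[v]]$ into $v^{r+1}V[[v]]$ for every $r$, which forces $c'=0$.

Now if $h\in\widehat H$ and $hb=0$, then $h\varepsilon=0$ by (4), and so $hc=h\varepsilon c=0$. Hence there is an $\widehat H$-linear map
$$\varphi:U_i((v))\to V((v)),\qquad hb\mapsto hc .$$

Since $b$ generates $U_i[v^{\pm1}]$, the map $\varphi$ sends $U_i[v^{\pm1}]$ into $V[v^{\pm1}]$. Let a bar denote the substitution $v\mapsto v^{-1}$ on these two modules. It commutes with each $T_s-v=x_s-ze_s$. So $u\mapsto\overline{\varphi(\bar u)}$ is also $H$-linear. It sends $b$ to $c$, and therefore equals $\varphi$.

For $u\in U_i$, it follows that $\varphi(u)$ is a bar-invariant Laurent polynomial. But $u\in\mathcal Ob$ by (4), so $\varphi(u)\in\mathcal Oc\subseteq V[[v]]$. Hence $\varphi(u)$ is constant.

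Thus $\varphi$ maps $U_i$ into $V$. It commutes with $x_s-ze_s$, so it commutes with $x_s$ and $e_s$, by comparing coefficients. It agrees with $\psi$ on $b$, hence on $\Psi b=U_i$. So $\psi$ is $\Omega$-linear.

**Step 4: proof of (3), by induction on $i$.** Put $G=F_1+\dots+F_{i-1}$. By induction $(1-G)\Omega G=0$, so $G\Omega$ is a two-sided ideal. Apply Step 3 to $V=\Omega/G\Omega$.

As a $\Psi$-module, $\Psi F_i$ is a direct sum of copies of $U_i$. So every element of $\Omega$ that kills $U_i$ also kills the image of $F_i$ in $V$. Given $a\in\Omega$, choose $a'\in\Psi$ with $\rho(a')=\rho(a)$. Then $(a-a')F_i\in G\Omega$. For $j\ge i$ we obtain
$$F_jaF_i=F_ja'F_i=\delta_{ij}\,a'F_i .\qquad∎$$

## 4. Proof of Theorem 2

For each group we list $W$-graphs satisfying Proposition 3. In each case their ranks are the well-known character degrees of $W$. So the list is indexed by $\operatorname{Irr}(W)$, and $\sum d_i^2=|W|$.

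To verify (A), it suffices to check two things:

- (A1) $\Psi$ maps onto each $\operatorname{End}_k(U_i)$.
- (A2) For any two graphs in the list, some element of $\Psi$ kills one and acts as a matrix unit on the other.

Indeed, the annihilators of the $U_i$ in $\Psi$ are then pairwise comaximal, and the Chinese remainder theorem applies.

In §§4.1–4.3 every graph is a path, possibly a single vertex, and we name vertices by their labels. A link $I\overset{\sigma}{\text{—}}J$ has weight $1$ from left to right and weight $\sigma\in k^\times$ from right to left. An unmarked link has $\sigma=1$. The element $x_s$ kills the vertices containing $s$. It sends any other vertex to the weighted sum of its neighbours containing $s$.

We check that these $\Xi$-modules are $W$-graphs by (2). The relation $\alpha=0$ says that $\tau_{m-1}$ annihilates a weighted adjacency matrix, namely that of the bipartite subgraph between the vertices containing $s$ but not $t$ and those containing $t$ but not $s$.

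In each of our paths the labels are distinct, and adjacent labels are incomparable. So the $E_I$ and the transversal edges generate all matrix units, which gives (A1). If two paths have different sets of labels, some $E_I$ gives (A2) for that pair.

### 4.1. Type $A_1\times\dots\times A_1$

Take the single vertices $I\subseteq S$, in order of decreasing size. They are $W$-graphs because $\tau_1(0)=0$. Conditions (A) and (B1) hold.

### 4.2. Type $I_2(m)$

Let $S=\{1,2\}$ and $\zeta=e^{2\pi i/m}$. Put $\sigma_a=2+\zeta^a+\zeta^{-a}=4\cos^2(a\pi/m)$, which lies in $\mathbb Z[\zeta+\zeta^{-1}]\subseteq k$. Take the list
$$12;\qquad 1\overset{\sigma_a}{\text{—}}2\quad(1\le a<m/2);\qquad 1\text{ and }2\quad(\text{only for even }m);\qquad\emptyset .$$
These are $W$-graphs. The $\beta_j$ vanish trivially, and the identity $\tau_{m-1}(2\cos\theta)=\sin m\theta/\sin\theta$ shows that $T^2-\sigma_a$ divides $\tau_{m-1}$, as does $T$ for even $m$. Condition (B1) holds throughout.

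For distinct $a,b$ in the given range,
$$\sigma_a=\zeta^{-a}\Big(\frac{1-\zeta^{2a}}{1-\zeta^a}\Big)^2,\qquad \sigma_a-\sigma_b=\zeta^{-a}(1-\zeta^{a+b})(1-\zeta^{a-b}).$$
Since $\prod_{j=1}^{m-1}(1-\zeta^j)=m$, both are units of $k[\zeta]$. As $k[\zeta]$ is integral over $k$, they are units of $k$. The element
$$(\sigma_a-\sigma_b)^{-1}\big(X^1_{\{1\}\{2\}}X^2_{\{2\}\{1\}}-\sigma_bE_{\{1\}}\big)$$
gives (A2) for the graphs with weights $\sigma_a$ and $\sigma_b$. All other pairs have different sets of labels.

### 4.3. Type $B_3$

Let $S=\{0,1,2\}$, with $m_{01}=4$, $m_{12}=3$ and $m_{02}=2$. Take the following list.

| $i$ | $U_i$ | $i$ | $U_i$ |
|---|---|---|---|
| 1 | $012$ | 6 | $02\text{ — }1\text{ — }0$ |
| 2 | $12$ | 7 | $0\overset{2}{\text{ — }}1\text{ — }2$ |
| 3 | $01\text{ — }02$ | 8 | $1\text{ — }2$ |
| 4 | $01\text{ — }02\overset{2}{\text{ — }}12$ | 9 | $0$ |
| 5 | $12\text{ — }02\text{ — }1$ | 10 | $\emptyset$ |

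The relation $\alpha=0$ holds because the relevant subgraphs are as follows.

- For $\{0,2\}$ the subgraph has no links, and $\tau_1=T$.
- For $\{1,2\}$ it is empty or one unmarked link, and $\tau_2=T^2-1$.
- For $\{0,1\}$ it is empty, one vertex, one link marked $2$, or an unmarked path on three vertices, and $\tau_3=T^3-2T$.

The $\beta_j$ vanish trivially unless one label contains both $s$ and $t$ and another contains neither. This happens only for $\{s,t\}=\{0,2\}$ and the adjacent vertices $02$ and $1$. There $\beta_1=0$ because $x_0$ and $x_2$ use the same weight. Also $\beta_2=0$, because no walk of length two joins adjacent vertices of a path.

The ten sets of labels are distinct, so (A) holds. Condition (B1) holds for $i\ne5,6$. For $i=5,6$, let $b$ be the leftmost vertex. Its label is contained in no other label of $U_i,\dots,U_{10}$. Writing $[I]$ for the vertex labelled $I$, we have
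$$\begin{aligned}U_5:&\quad (T_0-v)[12]=[02],&(T_1-v)[02]&=[12]+[1],\\ U_6:&\quad (T_1-v)[02]=[1],&(T_0-v)[1]&=[02]+[0].\end{aligned}$$
So $b$ generates $U_i[v^{\pm1}]$, and (B2) holds.

### 4.4. Type $A$

Let $W$ be the symmetric group on $n$ letters, with $s_i=(i,i+1)$. Write $<$ for the Bruhat order and $\mathcal L(w)=\{s:sw<w\}$. We use two classical facts.

**Cells** [10, Theorem 1.3, (2.3.e), Proposition 2.4]. There is a $W$-graph with vertex set $W$, labels $\mathcal L(w)$, and
$$x_sw=\sum_{w':\ s\in\mathcal L(w')\setminus\mathcal L(w)}\mu(w,w')\,w'.$$
The function $\mu$ is symmetric and integer-valued, and it vanishes on Bruhat-incomparable pairs. Moreover,
$$\text{if }w<w'\text{ and }s\in\mathcal L(w')\setminus\mathcal L(w),\text{ then }\mu(w,w')=\delta_{w',sw}.\tag{6}$$
The strongly connected components of this graph over $\mathbb Z$ are the *left cells*. Each is a $W$-graph by restriction, and right descent sets are constant on it.

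**Robinson–Schensted** [10, §§4–5; 1; 2, Chapter 6]. Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of $w$. Then $s_i\in\mathcal L(w)$ exactly when $i+1$ lies in a lower row of $P(w)$ than $i$. The left cells are the fibres of $Q$. They are also the equivalence classes under *dual Knuth moves*. Such a move is defined when $m_{st}=3$ and $\mathcal L(w)\cap\{s,t\}=\{t\}$. It replaces $w$ by the unique $w'\in\{sw,tw\}$ with $\mathcal L(w')\cap\{s,t\}=\{s\}$. Exchanging $s$ and $t$ gives the inverse move.

For a partition $\lambda$ of $n$, let $\mathsf t_\lambda$ be the tableau filled with $1,\dots,n$ column by column. Let $J$ be the set of $s_i$ with $i$ and $i+1$ in the same column, and let $b$ be the longest element of $\langle J\rangle$. Then $P(b)=\mathsf t_\lambda$, and both descent sets of $b$ equal $J$.

Let $U_\lambda$ be the left cell of $b$. Its vertices correspond under $P$ to the standard tableaux of shape $\lambda$. List the partitions in decreasing lexicographic order of their column lengths.

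*The label condition in (B2).* Consider a standard tableau whose shape is $\lambda$ or later and whose label contains $J$. Let $l$ be the length of the first column of $\lambda$. The entries $1,\dots,l$ lie in successively lower rows, so they occupy the top of the first column. By the ordering, they fill it. Deleting that column and repeating shows that the tableau is $\mathsf t_\lambda$.

In particular, $E_J$ acts on $U_\lambda$ as the matrix unit at $b$ and kills all later graphs. This gives (A2).

*Generation in (B2).* Let $w\ne b$ be a vertex of $U_\lambda$. Its right descent set is $J$, so $w=ub$ with lengths adding. Choose $s$ with $su<u$. By (6) there is a directed path from $b$ to $w$ through $sw$, so $sw$ lies in the cell. Again by (6),
$$(T_s-v)(sw)=w+(\text{a combination of vertices shorter than }w).$$
By induction on length, $b$ generates $U_\lambda[v^{\pm1}]$.

*Condition (A1).* For $m_{st}=3$, the element $(1-e_t)x_se_t$ is a sum of transversal edges. By (6) it performs the dual Knuth move on the vertices where that move is defined, and kills the others. Given vertices $w$ and $w'$, apply moves leading from $w$ to $b$, then $E_J$, then moves leading from $b$ to $w'$. Moves are injective, so this element of $\Psi$ acts as the matrix unit sending $w$ to $w'$.

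Proposition 3 now applies in every case, and Theorem 2 is proved. ∎

**Corollary.** *If $W$ is the symmetric group on $n$ letters and $k$ is a field, then the Jacobson radical of $k\Omega$ has codimension $n!$. In particular, Gyoja's conjecture [6, 2.18], as stated in [7, §4], holds in type $A$.*

**Proof.** By (3), $\bigoplus_{j<i}F_j\Omega F_i$ is a nilpotent ideal. The quotient by it is isomorphic to $\Psi\cong\prod_i k^{d_i\times d_i}$, which is semisimple of dimension $n!$. ∎

## References

1. S. Ariki, *Robinson–Schensted correspondence and left cells*, Adv. Stud. Pure Math. 28 (2000), 1–20.
2. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
3. Z. Chen, *Quiver data of representations of Hecke algebras and Coxeter groups*, arXiv:2607.25224.
4. M. Chmutov, *Type A molecules are Kazhdan–Lusztig*, arXiv:1307.8354.
5. M. Geck and N. Jacon, *Representations of Hecke Algebras at Roots of Unity*, Springer, 2011.
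6. A. Gyoja, *On the existence of a W-graph for an irreducible representation of a Coxeter group*, J. Algebra 86 (1984), 422–438.
7. J. Hahn, *W-graphs and Gyoja's W-graph algebra*, Nagoya Math. J. (online 2017); arXiv:1405.4794.
8. J. Hahn, *A reduction theorem for the W-graph decomposition conjecture*, arXiv:1707.02952.
9. J. Hahn, *Gyojas W-Graph-Algebra und zelluläre Struktur von Iwahori-Hecke-Algebren*, dissertation, Jena, 2013; arXiv:1801.08834.
10. D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.
11. V. M. Nguyen, *Type A admissible cells are Kazhdan–Lusztig*, Algebraic Combinatorics 3 (2020), 55–105.
12. J. R. Stembridge, *Admissible W-graphs*, Represent. Theory 12 (2008), 346–368.
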